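\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tv}{\mathbf{t}}

\begin{document}

\title[The local-time formula for weakly differentiable functionals]
{A short proof of the local-time formula for weakly differentiable Wiener functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Le\~ao, Ohashi and Simas which expresses the drift of a weakly differentiable Wiener functional through a two-parameter Young integral with respect to the Brownian local time. It rests on two observations. The occupation time of the imbedded random walk and the local time grow during the same visits to a site, by exponential amounts with the same mean. Since both increase in time, only the space variable needs Young's argument. The proof constructs the Young integral, works under weaker hypotheses, and shows that the occupation time integrals converge almost surely, uniformly in time.
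\end{abstract}

\maketitle

\section{Introduction}

The functional It\^o calculus of Dupire \cite{dupire} and Cont and Fourni\'e \cite{cont} provides a change of variable formula for path-dependent functionals with one horizontal and two vertical derivatives. As in the formulas of Tanaka and of Bouleau and Yor \cite{BY}, local time can take the place of the second derivative. Feng and Zhao \cite{feng} carried this out with two-parameter Young integrals for functions of time and space. Ohashi, Shamarova and Shamarov \cite{OSS} treated path-dependent functionals which have a pathwise horizontal derivative. See also Ananova and Cont \cite{AC} for recent pathwise formulas for Sobolev functions.

In the weak functional calculus of Le\~ao, Ohashi and Simas \cite{LOS}, derivatives are instead computed along random walks imbedded in a Brownian motion $B$. A weakly differentiable Wiener functional has the form
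\[
X(t)=X(0)+\int_0^t\mathcal{D}X(s)\,dB(s)+V_X(t),\qquad 0\le t\le T.
\]
In \cite[Proposition 3.1]{LOS1}, the same authors show that, along a stable imbedded discrete structure $\mathcal{Y}$, the drift is the weak limit
\begin{equation}\label{drift}
V_X=\lim_{k\to\infty}\Big[\int_0^\cdot\mathbb{D}^{\mathcal{Y},k,h}X(s)\,ds
-\frac12\int_0^\cdot\!\int_{\R}\nabla^{\mathcal{Y},k,v}X(s,x)\,d_{(s,x)}\LL^{k,x}(s)\Big].
\end{equation}
Here $\mathbb{D}^{\mathcal{Y},k,h}X$ and $\nabla^{\mathcal{Y},k,v}X$ are discrete horizontal and vertical derivatives, and $\LL^k$ is the occupation time of the $k$th walk. Their main theorem \cite[Theorem 5.1]{LOS1} identifies this limit when $X=F(B)$ and the vertical derivative of $F$ has finite $(p,q)$-variation regularity:
\begin{equation}\label{formula}
V_X(t)=\int_0^t\mathcal{D}^{\mathcal{F},h}X(s)\,ds
-\frac12\int_0^t\!\int_{\R}\nabla_xF_s(\tv(B_s,x))\,d_{(s,x)}\ell^x(s).
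\end{equation}
The last term is a pathwise 2D Young integral against the Brownian local time $\ell$. The horizontal derivative is only required to exist as a weak limit.

Our purpose is to prove \eqref{formula} directly. The argument of \cite{LOS1} first replaces $\LL^k$ by a field which counts crossings. It controls that field by Knight's theorem \cite{knight}, Khoshnevisan's exact rate \cite{kho}, a maximal inequality of Barlow, and the variation estimates of \cite{feng,OS1}. It then applies Young's two-parameter existence and convergence theorems \cite{young1}, obtains uniform integrability from the maximal inequality of \cite{OS}, and returns to $\LL^k$ through dual predictable projections and the section theorem.

We use none of these steps. The field $\LL^k$ is compared with $\ell$ itself, by a Chernoff bound for sums of exponential variables (Lemma \ref{clock}). A deterministic estimate for Riemann sums in the space variable (Lemma \ref{sums}) then gives both the existence of the Young integral and the convergence to it. This convergence is almost sure, so no moment bound is needed to identify the weak limit. Beyond elementary probability, the inputs are the compensator of a renewal process, Tanaka's formula and the H\"older continuity of $\ell$. No result of \cite{LOS1} is assumed, and \eqref{drift} is proved along the way.

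The tools are classical. Cutting the local time into independent pieces along an imbedded walk is a standard device in strong approximation; see \cite{knight,CH}, and \cite{SS} for an elementary treatment of such rates. That a continuous compensator gains a unit exponential variable between jumps underlies the time change theorem for point processes \cite{papangelou}. Lemma \ref{sums} uses Young's method of removing partition points \cite{young}, which is also behind the sewing lemma \cite{gubinelli}. Interpolation between regularity in time and in space already occurs, for double sums, in \cite{young1,feng,OS}. The idea of deducing spatial regularity of a discrete local time from a uniform rate is taken from \cite{OS1,LOS1}.

Section \ref{prelim} recalls the definitions. Section \ref{occupation} proves \eqref{drift} and compares $\LL^k$ with $\ell$. Section \ref{young} contains the deterministic estimate, and Section \ref{main} proves \eqref{formula}.

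\section{Preliminaries}\label{prelim}

Let $B$ be a standard real Brownian motion with augmented filtration $\mathbb{F}$, and fix $0<T<\infty$. We write $\mathbf{B}^2(\mathbb{F})$ for the space of adapted c\`adl\`ag processes with norm $(\E\sup_{t\le T}|X(t)|^2)^{1/2}$, and $L^q_a$ for the adapted processes in $L^q(\PP\times Leb)$ on $[0,T]$. A \emph{Wiener functional} is a continuous element of $\mathbf{B}^2(\mathbb{F})$.

Given positive numbers $\epsilon_k\to0$, set $T^k_0=0$ and
\[
T^k_{n+1}=\inf\{t>T^k_n:|B(t)-B(T^k_n)|=\epsilon_k\},\qquad
A^k(t)=B(T^k_n)\quad\text{for }T^k_n\le t<T^k_{n+1}.
\]
Thus $|A^k-B|\le\epsilon_k$. The waiting times of $A^k$ are i.i.d.\ with a density, and the signs of its jumps are fair coin tosses independent of them. Let $\mathbb{F}^k$ be the augmented filtration of $A^k$, and let $N^{k,+}$ and $N^{k,-}$ count its upward and downward jumps. Define the cumulative hazard
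\[
\Lambda^k(t)=\sum_{n:\,T^k_n\le t}\Phi_k(t\wedge T^k_{n+1}-T^k_n),
\qquad \Phi_k(u)=-\log\PP(T^k_1>u).
\]
By the formula for the compensator of a marked point process \cite{jacod}, each of $N^{k,\pm}$ has $\mathbb{F}^k$-compensator $\frac12\Lambda^k$. In particular $\langle A^k,A^k\rangle=\epsilon_k^2\Lambda^k$; compare \cite[Lemma 2.1]{LOS}.

\begin{definition}
An \textbf{imbedded discrete structure} $\mathcal{Y}$ for a Wiener functional $X$ consists of the walks $A^k$ and of $\mathbb{F}^k$-adapted processes $X^k$, constant on each $[T^k_n,T^k_{n+1})$, such that $\E[X^k,X^k](T)<\infty$ and $X^k\to X$ weakly in $\mathbf{B}^2(\mathbb{F})$.
\end{definition}

The number of jumps of $A^k$ in $[0,T]$ is integrable, so $X^k$ has integrable variation by the Cauchy--Schwarz inequality. Let $M^{\mathcal{Y},k}$ be $X^k-X^k(0)$ minus its $\mathbb{F}^k$-compensator.

\begin{definition}
Given a decomposition
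\begin{equation}\label{decomp}
X=X(0)+\int_0^\cdot H\,dB+V_X,\qquad H\in L^2_a,
\end{equation}
the structure $\mathcal{Y}$ is \textbf{stable} if $M^{\mathcal{Y},k}\to\int_0^\cdot H\,dB$ weakly in $\mathbf{B}^2(\mathbb{F})$.
\end{definition}

For a weakly differentiable functional with a stable structure, the derivative $\mathcal{D}X$ of \cite{LOS,LOS1} is the integrand $H$ in \eqref{decomp} \cite[Theorem 4.1]{LOS}. Weak differentiability plays no other role below, so we work with $H$.

A \emph{non-anticipative functional} is a Borel function $F_s(c_s)$ of a time $s\in[0,T]$ and of the restriction $c_s$ of a c\`adl\`ag path $c$ to $[0,s]$. The path $\tv(c_s,x)$ agrees with $c$ on $[0,s)$ and equals $x$ at time $s$. With a structure $\mathcal{Y}$ we fix non-anticipative functionals $F^k$ such that $X^k(T^k_n)=F^k_{T^k_n}(A^k_{T^k_n})$ whenever $T^k_n\le T$. If $X=F(B)$, the choice $F^k=F$ defines the \emph{functional structure} $\mathcal{F}$.

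Finally, $\ell^x(t)$ is the jointly continuous occupation density of $B$. We use three facts from \cite[Chapter VI, \S1]{RY}. The measure $d\ell^x$ is carried by $\{s:B(s)=x\}$. Tanaka's formula reads $|B|=\int\operatorname{sgn}(B)\,dB+\ell^0$. For each $\theta\in(0,\frac12)$, almost surely,
\begin{equation}\label{holder}
\sup_{t\le T}\,\sup_{x\ne y}\frac{|\ell^x(t)-\ell^y(t)|}{|x-y|^\theta}<\infty.
\end{equation}

\section{Occupation times and the drift}\label{occupation}

\subsection{The compensator of an imbedded structure}
For $i=-1,0,1$, put
\[
f^k_i(s)=F^k_s\big(\tv(A^k_s,A^k(s-)+i\epsilon_k)\big)-X^k(s-).
\]
On $(T^k_n,T^k_{n+1}]$ this is a Borel function of $s$ and of the walk stopped at $T^k_n$, so $f^k_i$ is $\mathbb{F}^k$-predictable. For $x\in\epsilon_k\Z$, the objects of \cite{LOS1} which appear in \eqref{drift} are
\begin{gather*}
\mathbb{D}^{\mathcal{Y},k,h}X(s)=f^k_0(s)\frac{d\Lambda^k}{ds}(s),\qquad
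\LL^{k,x}(t)=\epsilon_k\int_0^t\one_{\{A^k(s-)=x\}}\,d\Lambda^k(s),\\
g_k(s,x):=\nabla^{\mathcal{Y},k,v}X(s,x)
=\frac{F^k_s(\tv(A^k_s,x))-F^k_s(\tv(A^k_s,x-\epsilon_k))}{\epsilon_k}.
\end{gather*}
The double integral in \eqref{drift} is
\begin{equation}\label{Qk}
\begin{aligned}
Q^k(t)&=\sum_{x\in\epsilon_k\Z}\int_0^tg_k(s,x)\,d_s\big[\LL^{k,x}(s)-\LL^{k,x-\epsilon_k}(s)\big]\\
&=\epsilon_k\int_0^t\big[g_k(s,A^k(s-))-g_k(s,A^k(s-)+\epsilon_k)\big]\,d\Lambda^k(s).
\end{aligned}
\end{equation}
We take the second line as the definition. It agrees with the first whenever the integrals in the first are finite, and it involves only spatial increments of $g_k$.

The next statement is the drift characterization of \cite[Proposition 3.1]{LOS1}. Its proof condenses the computation given there.

\begin{proposition}\label{universal}
If $\mathcal{Y}$ is stable for \eqref{decomp} and $\mathbb{D}^{\mathcal{Y},k,h}X\in L^1_a$ for every $k$, then \eqref{drift} holds weakly in $\mathbf{B}^2(\mathbb{F})$.
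\end{proposition}

\begin{proof}
We have $X^k-X^k(0)=\int f^k_1\,dN^{k,+}+\int f^k_{-1}\,dN^{k,-}$. This process has integrable variation, so $\E\int_0^T|f^k_{\pm1}|\,d\Lambda^k<\infty$ and its compensator is $\frac12\int(f^k_1+f^k_{-1})\,d\Lambda^k$. By hypothesis $f^k_0$ is integrable in the same sense. Hence all integrals in \eqref{Qk} are finite, and
\[
Q^k=\int_0^\cdot\big[(f^k_0-f^k_{-1})-(f^k_1-f^k_0)\big]\,d\Lambda^k.
\]
It follows that
\[
X^k-X^k(0)-M^{\mathcal{Y},k}=\int_0^\cdot f^k_0\,d\Lambda^k-\tfrac12Q^k.
\]
The left-hand side converges weakly to $X-X(0)-\int_0^\cdot H\,dB=V_X$.
\end{proof}

\subsection{Comparison with the Brownian local time}
From now on $\epsilon_k=2^{-k}$, as in \cite[Section 5]{LOS1}.

\begin{lemma}\label{clock}
Let $0<\theta<\frac12$. Almost surely, for all large $k$,
\[
\sup_{x\in\epsilon_k\Z}\,\sup_{t\le T}|\LL^{k,x}(t)-\ell^x(t)|\le3\epsilon_k^\theta.
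\]
\end{lemma}

\begin{proof}
Write $\epsilon=\epsilon_k$ and let $x\in\epsilon\Z$. Call $[T^k_n,T^k_{n+1}]$ a \emph{visit} to $x$ if $B(T^k_n)=x$. There are infinitely many visits, and $\LL^{k,x}$ and $\ell^x$ increase only during them. Let $\epsilon\xi_i$ and $\epsilon\zeta_i$ be their respective increments over the $i$th visit. By the strong Markov property, the pairs $(\xi_i,\zeta_i)$ are independent copies of
\[
\big(\Phi_k(T^k_1),\ \epsilon^{-1}\ell^0(T^k_1)\big).
\]
Both coordinates are exponential with mean one. For the first, this holds because $T^k_1$ has a continuous law. For the second, Tanaka's formula shows that $(1+\lambda|B|)e^{-\lambda\ell^0}$, stopped at $T^k_1$, is a bounded martingale for each $\lambda>0$. Hence $\E e^{-\lambda\ell^0(T^k_1)}=(1+\lambda\epsilon)^{-1}$.

Let $S_n$ be the $n$th partial sum of either sequence, and put $m=k/\epsilon$ and $r=\epsilon^{\theta-1}$. For $|u|\le\frac12$ we have $\E e^{u(\xi_1-1)}=e^{-u}/(1-u)\le e^{u^2}$. Chernoff's bound with $u=\pm r/(2m)$ gives
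\[
\PP(|S_n-n|>r)\le2e^{-r^2/(4m)}=2\exp\big(-2^{k(1-2\theta)}/(4k)\big),\qquad n\le m.
\]
There are $2m(2m+1)$ choices of a sequence, an index $1\le n\le m$ and a site $|x|\le k$. By the Borel--Cantelli lemma, almost surely for all large $k$, we have $|S_n-n|\le r$ for all these choices.

Take $k$ so large that also $k>\sup_{t\le T}|B(t)|$ and $k-1>\sup_y\ell^y(T)$. If $|x|>k$, both fields vanish on $[0,T]$. If $|x|\le k$, the $m$th visit ends after $T$, since by its end $\ell^x$ has reached $\epsilon(m-r)\ge k-1$. So the number $n$ of visits completed by a time $t\le T$ is less than $m$. By monotonicity, $\LL^{k,x}(t)$ and $\ell^x(t)$ both lie in $[\epsilon(n-r),\epsilon(n+1+r)]$, an interval of length $\epsilon+2\epsilon^\theta\le3\epsilon^\theta$.
\end{proof}

\section{Young sums in the space variable}\label{young}

This section is deterministic. Fix $I=[-L,L]$, where $L$ is a positive integer, and exponents $a,b,\theta\in(0,1]$ and $p\ge1$ such that
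\begin{equation}\label{exponents}
1+2\kappa:=\min\{b+a\theta,\ 1/p+\theta\}>1.
\end{equation}
Let $G\subset I$ contain $\pm L$, and let $\|\cdot\|_{G;p}$ be the $p$-variation seminorm computed along points of $G$.

\begin{definition}
Let $h:[0,T]\times G\to\R$ be continuous in time, and let $\mu=(\mu^x)_{x\in G}$ be positive measures on $[0,T]$. The pair $(h,\mu)$ is \textbf{$K$-regular on $G$} if, for all $x,y\in G$, all $s,t\in[0,T]$ and all intervals $J\subset[0,T]$,
\begin{gather}
|h(t,x)-h(s,x)-h(t,y)+h(s,y)|\le K|t-s|^a|x-y|^b,\qquad \|h(0,\cdot)\|_{G;p}\le K,\label{R1}\\
\mu^x([0,T])\le K,\qquad |\mu^x(J)-\mu^y(J)|\le K|x-y|^\theta.\label{R2}
\end{gather}
\end{definition}

A \emph{tagged partition} $\Pi$ in $G$ consists of points $-L=x_0<\dots<x_n=L$ and tags $x_j^*\in[x_{j-1},x_j]$, all belonging to $G$. We denote its mesh by $|\Pi|$ and set
\[
R_\Pi(h,\mu)=\sum_{j=1}^n\int_{[0,T]}h(s,x_j^*)\,(\mu^{x_j}-\mu^{x_{j-1}})(ds).
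\]
Below, $C$ depends only on $K$, $L$, $T$ and the exponents. In particular it does not depend on $G$.

\begin{lemma}\label{sums}
If $(h,\mu)$ is $K$-regular on $G$, then for any tagged partitions $\Pi,\Pi'$ in $G$,
\[
|R_\Pi(h,\mu)-R_{\Pi'}(h,\mu)|\le C\big(|\Pi|^\kappa+|\Pi'|^\kappa\big).
\]
\end{lemma}

\begin{proof}
For $u<v$ in $G$, put $w(u,v)=v-u+\|h(0,\cdot)\|^p_{G\cap[u,v];p}$. This function is superadditive and bounded by $2L+K^p$. We claim that, for $x,y,x',y'\in G\cap[u,v]$,
\begin{equation}\label{key}
\Big|\int\big(h(s,x)-h(s,y)\big)\,(\mu^{x'}-\mu^{y'})(ds)\Big|\le C(v-u)^\kappa\,w(u,v)^{1+\kappa}.
\end{equation}
Write $r=v-u$, $w=w(u,v)$, $\phi=h(\cdot,x)-h(\cdot,y)$ and $\nu=\mu^{x'}-\mu^{y'}$. Take $m=\lceil r^{-\theta}\rceil$ and $s_i=iT/m$, and approximate $\phi$ by
\[
\bar\phi=\phi(0)+\sum_{i=1}^m\big(\phi(s_i)-\phi(s_{i-1})\big)\one_{[s_i,T]}.
\]
By \eqref{R1}, the jumps of $\bar\phi$ and the error $\sup|\phi-\bar\phi|$ are at most $\eta:=KT^ar^{b+a\theta}$. Apply the second bound of \eqref{R2} to $\bar\phi$ and the first to $\phi-\bar\phi$. Since $mr^\theta\le1+(2L)^\theta$, we get
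\[
\Big|\int\phi\,d\nu\Big|\le\big(|\phi(0)|+m\eta\big)Kr^\theta+2K\eta\le C\big(w^{1/p}r^\theta+r^{b+a\theta}\big).
\]
Now \eqref{key} follows from \eqref{exponents}, because $r\le w\le C$ and $\kappa\le\theta$.

By \eqref{key} and superadditivity, moving all tags of $\Pi$ to the right endpoints changes $R_\Pi$ by at most $C|\Pi|^\kappa$. So we may use right endpoints throughout. Comparing both partitions with their union, we may also assume that $\Pi'$ refines $\Pi$.

Suppose that a cell $[u,v]$ of $\Pi$ has $n\ge1$ points of $\Pi'$ in its interior. By superadditivity, one of them, $y$, has neighbours $x<y<z$ with $w(x,z)\le2w(u,v)/n$. Removing $y$ changes the sum by
\[
\Big|\int\big(h(s,z)-h(s,y)\big)\,(\mu^y-\mu^x)(ds)\Big|
\le C|\Pi|^\kappa\Big(\frac{2w(u,v)}{n}\Big)^{1+\kappa}.
\]
Remove the interior points one at a time, and sum over $n$ and over the cells. As $\sum n^{-1-\kappa}<\infty$ and $\sum w(u,v)^{1+\kappa}\le w(-L,L)^{1+\kappa}$, the total change is at most $C|\Pi|^\kappa$.
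\end{proof}

In particular, if $(h,\mu)$ is $K$-regular on $I$, the sums have a limit $\mathcal{I}(h,\mu)$ as $|\Pi|\to0$, and
\begin{equation}\label{rate}
|R_\Pi(h,\mu)-\mathcal{I}(h,\mu)|\le C|\Pi|^\kappa.
\end{equation}
Let $D_n=I\cap2^{-n}\Z$, which we also regard as a partition tagged at right endpoints.

\begin{lemma}\label{limit}
Let $(h,\mu)$ be $K$-regular on $I$, and let $(h_k,\mu_k)$ be $K$-regular on $G_k\supset D_k$ for all large $k$. Suppose that, for every dyadic $x\in I$, we have $h_k(\cdot,x)\to h(\cdot,x)$ uniformly and $\mu_k^x\to\mu^x$ weakly. Then $R_{\Pi_k}(h_k,\mu_k)\to\mathcal{I}(h,\mu)$ for any tagged partitions $\Pi_k$ in $G_k$ with $|\Pi_k|\to0$.
\end{lemma}

\begin{proof}
For fixed $n$ and large $k$, Lemma \ref{sums} and \eqref{rate} give
\[
|R_{\Pi_k}(h_k,\mu_k)-\mathcal{I}(h,\mu)|\le C\big(|\Pi_k|^\kappa+2^{-n\kappa}\big)+|R_{D_n}(h_k,\mu_k)-R_{D_n}(h,\mu)|.
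\]
The last term tends to zero as $k\to\infty$, since it involves a fixed finite set of dyadic sites. Then let $n\to\infty$.
\end{proof}

\section{Weak differentiability and the local-time integral}\label{main}

Let $F$ be a non-anticipative functional such that $x\mapsto F_s(\tv(c_s,x))$ is $C^1$ for every $s$ and every c\`adl\`ag path $c$. We take $F^k=F$ in the definitions of $g_k$ and $Q^k$, and put
\[
g(s,x)=\nabla_xF_s(\tv(B_s,x)).
\]

\medskip
\noindent\textbf{Assumption H1:} If c\`adl\`ag paths $c^n$ converge uniformly to $c$, then $\nabla_xF_s(\tv(c^n_s,x))$ converges to $\nabla_xF_s(\tv(c_s,x))$, uniformly for $s\in[0,T]$ and $x$ in compact sets.

\medskip
\noindent\textbf{Assumption H2:} There are $a,b\in(0,1]$ with $b+a/2>1$, and $p\in[1,2)$, such that the following holds almost surely. For every integer $L\ge1$ there is a finite $K$, possibly random, such that $g$ satisfies \eqref{R1} on $[-L,L]$ and every $g_k$ satisfies \eqref{R1} on $[-L,L]\cap2^{-k}\Z$.

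\begin{remark}\label{compare}
These assumptions follow from those of \cite[Theorem 5.1]{LOS1}. Assumption H1 is their L1. Their L2.1 and L2.2 impose the first bound in \eqref{R1} on $g$ and on all $g_k$, with deterministic constants and with $a=1/q_1$, $b=1/q_2$. They impose the $p$-variation bound at every time. The exponents are required to satisfy
\[
\alpha+a>1,\qquad \frac{1-\alpha}{2+\delta}+b>1,\qquad \frac1p+\frac1{2+\delta}>1
\]
for some $\alpha\in(0,1)$ and $\delta>0$. The first two inequalities give $b+a/2>1$, and the third gives $p<2$.
\end{remark}

The 2D Young integral $Y(t)=\int_0^t\int_\R g(s,x)\,d_{(s,x)}\ell^x(s)$ is the limit, as both meshes tend to zero, of
\begin{equation}\label{RS}
\sum_{i,j}g(s_i^*,x_j^*)\big[\ell^{x_j}(s_i)-\ell^{x_j}(s_{i-1})-\ell^{x_{j-1}}(s_i)+\ell^{x_{j-1}}(s_{i-1})\big].
\end{equation}
The sums are taken over tagged partitions of $[0,t]$ and of $[-L,L]$, where $L$ is any integer larger than $\sup_{s\le T}|B(s)|$. If this limit exists, then so does the limit under refinement used in \cite{young1,OS}, with the same value.

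\begin{proposition}\label{convergence}
Assume H1 and H2. Almost surely, $Y(t)$ exists for every $t\in[0,T]$, the function $Y$ is continuous, and
\[
\lim_{k\to\infty}\,\sup_{t\le T}|Q^k(t)-Y(t)|=0.
\]
\end{proposition}

\begin{proof}
Choose $\theta<\frac12$ so that \eqref{exponents} holds. Fix a path for which H2, \eqref{holder} and Lemma \ref{clock} hold, and an integer $L>\sup_{s\le T}|B(s)|$. Then $\ell^x$ and $\LL^{k,x}$ vanish on $[0,T]$ for $|x|\ge L$. Put
\[
h(s,x)=g(s,x)-g(s,0),\qquad h_k(s,x)=g_k(s,x)-g_k(s,0).
\]
Replacing $g$ by $h$ does not change \eqref{RS}, because the subtracted terms telescope in $j$. Replacing $g_k$ by $h_k$ does not change $Q^k$, by \eqref{Qk}. The new functions still satisfy \eqref{R1}. Taking $y=0$ there shows that they are H\"older continuous in time, locally uniformly in $x$. Since $h(s,\cdot)$ is continuous, $h$ is jointly continuous. Moreover
\[
g_k(s,x)=\int_0^1\nabla_xF_s\big(\tv(A^k_s,x-u\epsilon_k)\big)\,du,
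\]
so H1 gives, uniformly on $[0,T]\times D_k$,
\begin{equation}\label{hk}
h_k(s,x)=\int_0^1\big[h(s,x-u\epsilon_k)-h(s,-u\epsilon_k)\big]\,du+o(1)=h(s,x)+o(1).
\end{equation}

\emph{Existence.} Let $\mu_t^x$ be the restriction of $d\ell^x$ to $[0,t]$. By \eqref{holder}, the pair $(h,\mu_t)$ is $K$-regular on $I$ for some $K$ independent of $t$. Take any tagged partitions $\pi_k$ of $[0,t]$ and $\Pi_k$ of $I$ whose meshes tend to zero. Let $\nu_k^x$ be the image of $\mu^x_t$ under the map which sends each cell $(s_{i-1},s_i]$ of $\pi_k$ to its tag. This map is nondecreasing, so preimages of intervals are intervals and $\nu_k$ satisfies \eqref{R2}. It moves points by at most $|\pi_k|$, so $\nu_k^x\to\mu_t^x$ weakly. The sum \eqref{RS} equals $R_{\Pi_k}(h,\nu_k)$, which tends to $\mathcal{I}(h,\mu_t)$ by Lemma \ref{limit}. Thus $Y(t)$ exists and equals $\mathcal{I}(h,\mu_t)$. By \eqref{rate}, $Y$ is the uniform limit of the continuous functions $t\mapsto R_{D_n}(h,\mu_t)$.

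\emph{Convergence.} Let $t_k\to t$ in $[0,T]$, and let $\lambda_k^x$ be the restriction of $d\LL^{k,x}$ to $[0,t_k]$. Then $Q^k(t_k)=R_{D_k}(h_k,\lambda_k)$. Distinct points $x,y\in D_k$ satisfy $|x-y|\ge\epsilon_k$. Hence, for large $k$, Lemma \ref{clock} gives
\[
\LL^{k,x}(T)\le K+3,\qquad
\sup_{s\le T}|\LL^{k,x}(s)-\LL^{k,y}(s)|\le(K+6)|x-y|^\theta.
\]
So the pairs $(h_k,\lambda_k)$ are regular on $D_k$ with a common constant. For dyadic $x$, the same lemma shows that the distribution function of $\lambda_k^x$ converges uniformly to that of $\mu_t^x$. In view of \eqref{hk}, Lemma \ref{limit} yields $Q^k(t_k)\to Y(t)$. Since $t_k\to t$ was arbitrary and $Y$ is continuous, the convergence is uniform on $[0,T]$.
\end{proof}

We can now prove the main theorem. By Remark \ref{compare}, it contains \cite[Theorem 5.1]{LOS1}.

\begin{theorem}\label{theorem}
Let $F$ satisfy H1 and H2. Suppose that $X=F(B)$ is a Wiener functional with a decomposition \eqref{decomp} for which $\mathcal{F}$ is a stable imbedded discrete structure. Suppose also that $\mathbb{D}^{\mathcal{F},k,h}X$ converges weakly in $L^1_a$ to a process $\mathcal{D}^{\mathcal{F},h}X$. Then almost surely, for all $t\in[0,T]$,
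\begin{align*}
F_t(B_t)=F_0(B_0)&+\int_0^tH(s)\,dB(s)+\int_0^t\mathcal{D}^{\mathcal{F},h}X(s)\,ds\\
&-\frac12\int_0^t\!\int_{\R}\nabla_xF_s(\tv(B_s,x))\,d_{(s,x)}\ell^x(s).
\end{align*}
In particular, if $X$ is weakly differentiable, this holds with $H=\mathcal{D}X$.
\end{theorem}

\begin{proof}
Fix $t$. The maps $Z\mapsto Z(t)$ on $\mathbf{B}^2(\mathbb{F})$ and $Z\mapsto\int_0^tZ(s)\,ds$ on $L^1_a$ are bounded linear maps into $L^1(\PP)$, so they preserve weak convergence. Proposition \ref{universal} therefore gives
\[
\tfrac12Q^k(t)\longrightarrow\int_0^t\mathcal{D}^{\mathcal{F},h}X(s)\,ds-V_X(t)\qquad\text{weakly in }L^1(\PP).
\]
By Proposition \ref{convergence}, the same sequence tends to $\frac12Y(t)$ almost surely. The two limits agree a.s.\ on every event where the latter convergence is uniform, hence almost surely by Egorov's theorem. This proves \eqref{formula} for each $t$. Both sides are continuous, so it holds for all $t$ outside a single null set. Substituting into \eqref{decomp} completes the proof.
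\end{proof}

We close with an example which shows why H2 is stated on the lattice and with random constants.

\begin{example}
Let $\psi\ne0$ be compactly supported and $\gamma$-H\"older continuous, with $\frac12<\gamma\le1$. As in \cite[Example 4.1]{LOS1}, set
\[
F_t(c_t)=\int_{-\infty}^{c(t)}\psi(y)\,dy\int_0^tc(r)\,dr.
\]
Then
\[
g(s,x)=\psi(x)\int_0^sB(r)\,dr,\qquad
g_k(s,x)=\int_0^1\psi(x-u\epsilon_k)\,du\int_0^sA^k(r)\,dr.
\]
Assumptions H1 and H2 hold with $a=p=1$, $b=\gamma$ and $K$ proportional to $\sup_{s\le T}|B(s)|$, so Proposition \ref{convergence} applies. No deterministic $K$ works. In \cite{LOS1}, the function $g_k$ is extended off the lattice as a step function of $x$. That extension cannot satisfy the first bound in \eqref{R1} on an interval where $g_k(t,\cdot)-g_k(s,\cdot)$ has a jump.
\end{example}

\end{document}
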